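\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Log}{Log}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cyl}{\mathcal{C}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\Lop}{\mathcal{L}}

\begin{document}
\title{Measurable classification of escaping exponential maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two exponential maps on parameter rays are measurably conjugate, with respect to Lebesgue measure, if and only if their singular values have the same potential. Each of them is conjugate to exactly one of the real maps $\lambda e^z$, $\lambda>1/e$. Recurrent escaping maps behave in the opposite way: the only measurable conjugacies between them are $z$ and $\bar z$.
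\end{abstract}

\section{Introduction and main results}

We study the maps
\[
f_\lambda(z)=\lambda e^z,\qquad \lambda\in\C\setminus\{0\},
\]
as transformations of the plane equipped with Lebesgue measure. The parameter $\lambda$ and the map $f_\lambda$ are called \emph{escaping} if $f_\lambda^n(0)\to\infty$. In that case the Julia set is the whole plane \cite{BR}. We call $f_\lambda$ \emph{recurrent} if every set of positive measure is visited infinitely often by almost every orbit.

Following work of Ghys, Goldberg and Sullivan \cite{GGS}, it was shown by Lyubich \cite{Lyu} and Rees \cite{Rees} that $e^z$ is not recurrent, and by Lyubich that it is not ergodic. Urba\'nski and Zdunik \cite{UZ} and Hemke \cite{Hem} extended non-recurrence to other maps whose singular value escapes quickly. More recently, Cui and Wang \cite{CW} found escaping maps that are ergodic. Cui, Huang and Wang \cite{CHW} showed that these examples are recurrent, while certain other slowly escaping maps are not.

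Each of these results determines one invariant of the measurable dynamics. We address the problem that lies behind them: when do two escaping maps have the \emph{same} measurable dynamics? A \emph{measurable conjugacy} from $f_\lambda$ to $f_\mu$ is a Borel isomorphism $h$ between subsets of $\C$ of full measure such that $h$ and $h^{-1}$ preserve null sets and $h\circ f_\lambda=f_\mu\circ h$ almost everywhere. Conjugacies that agree almost everywhere are identified.

Put $F(t)=e^t-1$. We say that $\lambda$ has \emph{potential} $t=t(\lambda)>0$ if the sequence
\[
\re f_\lambda^n(0)-F^n(t)
\]
is bounded. A potential exists precisely when the singular value escapes inside a sector $\{|z|\le C\re z\}$ (Lemma \ref{potential}), so we call these parameters \emph{sectorial}. By the classification of F\"orster, Rempe and Schleicher, every escaping parameter either lies on a parameter ray or is the endpoint of one. The point of potential $t$ on a parameter ray has potential $t$ in the above sense; see \cite[Propositions 2.1 and 2.2, Corollary 3.2]{FRS}, where $\lambda=e^\kappa$. Thus the following theorem covers all escaping parameters other than endpoints.

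\begin{theorem}\label{thm1}
Let $\lambda$ and $\mu$ be sectorial. Then $f_\lambda$ and $f_\mu$ are measurably conjugate if and only if $t(\lambda)=t(\mu)$. Every sectorial map is measurably conjugate to exactly one of the maps $f_\lambda$ with $\lambda>1/e$.
\end{theorem}

A point on a parameter ray is specified by an external address and a potential. The theorem says that Lebesgue measure determines the potential and carries no further information about the address. Rays with bounded address contain all potentials $t>0$. Hence continuum many exponential maps are measurably conjugate to $e^z$, and Lyubich's non-ergodicity theorem passes to all of them. In the other direction, no two of the maps $\lambda e^z$, $\lambda>1/e$, are measurably conjugate. This is a measurable counterpart of the theorem of Douady and Goldberg \cite{DG} that no two of them are topologically conjugate.

The existence of these conjugacies contrasts with the known results in conformal dynamics. Sullivan \cite{Sul} showed that a measurable conjugacy between nonlinear conformal repellers which respects the geometric measure classes is conformal. Przytycki and Urba\'nski \cite{PU} extended this to tame rational maps, and related rigidity theorems for transcendental maps can be found in \cite{SU,KU20}. Our second result identifies exactly which escaping maps are rigid in this sense.

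\begin{theorem}\label{thm2}
Let $\lambda$ be an escaping parameter.
\begin{itemize}
\item[$(i)$] If $f_\lambda$ is recurrent, then every measurable conjugacy from $f_\lambda$ to an escaping map $f_\mu$ is either $h(z)=z$, with $\mu=\lambda$, or $h(z)=\bar z$, with $\mu=\bar\lambda$.
\item[$(ii)$] If $f_\lambda$ is not recurrent, then there are uncountably many measurable conjugacies from $f_\lambda$ to itself.
\end{itemize}
In particular, $f_\lambda$ is recurrent if and only if the identity is its only measurable self-conjugacy.
\end{theorem}

So the ergodic maps of \cite{CW} are pairwise non-conjugate, apart from complex conjugation. Part $(i)$ also holds for recurrent maps with bounded singular orbit, such as post-singularly finite maps; see Theorem \ref{thm3}.

\medskip

The conjugacy in Theorem \ref{thm1} is built as follows. As in \cite{Lyu,Rees}, a typical orbit repeatedly lands far to the left, is sent very close to $0$, and follows the singular orbit before leaving it. We regard each such passage as one step of an induced map. For equal potentials, the two induced maps differ very little modulo $2\pi i$, and we join them by a holomorphic family. The resulting holomorphic motion makes the conjugacy piecewise quasiconformal. This use of holomorphic motions is borrowed from Rempe \cite{Rem}, who conjugates entire functions on the set of orbits that stay near $\infty$. Here the conjugacy also has to follow orbits through their returns to the singular value. For the converse, we recover the potential by counting preimages inside an arbitrary small set.

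The proof of Theorem \ref{thm2} starts from the invariance of the Jacobian of an invariant measure, as in \cite{SS,Sul,PU}. We then show that this Jacobian, on the single fiber $f_\lambda^{-1}(w)$, already determines the modulus of $w$ in a way that any conjugacy must respect.

\section{Construction}

In this section we prove Theorem \ref{thm1}.

\smallskip

\noindent\emph{Some notations}. We write $f=f_\lambda$, $g=f_\mu$ and $a_n=f^n(0)$. The closure of $\{a_n:n\ge0\}$ is denoted by $\p$, Lebesgue measure by $m$, the disk with center $z$ and radius $r$ by $D(z,r)$, and the principal logarithm by $\Log$. The letter $C$ stands for positive constants that depend only on the parameters under consideration, and $u\asymp v$ means $v/C\le u\le Cv$.

The map $f$ descends to a map of the cylinder $\cyl=\C/2\pi i\Z$, which we also call $f$. The conformal isomorphism $z\mapsto\lambda e^z$ from $\cyl$ to $\C\setminus\{0\}$ conjugates this map to the original one. We may therefore study measurable conjugacies on the cylinder.

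Images and preimages of null sets under $f$ and $g$ are null. Given a measurable conjugacy $h$ and a null set, we can discard that set and then, alternately and countably often, the grand orbits under $f$ and $g$ of all discarded points, together with their counterparts under $h$. So we may always assume that $h$ is defined on a set $\Omega=f^{-1}(\Omega)$ of full measure, that $h(\Omega)=g^{-1}(h(\Omega))$, and that $h\circ f=g\circ h$ everywhere on $\Omega$. Then $h$ maps fibers of $f^n$ bijectively onto fibers of $g^n$.

\subsection{Some lemmas}

We use two known facts. The first is due to Bock \cite{Bock}, see also \cite[Theorem 1.1]{Hem}, and the second to Eremenko and Lyubich \cite[Section 7]{EL}.

\begin{lemma}\label{known}
Let $f$ be an escaping exponential map.
\begin{itemize}
\item[$(a)$] If $f$ is not recurrent, then for almost every $z\in\C$ all finite accumulation points of the orbit of $z$ lie in $\p$.
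\item[$(b)$] The set of points whose orbits tend to $\infty$ has measure zero.
\end{itemize}
\end{lemma}

For $t>t'>0$ we have
\begin{equation}\label{diverge}
F^n(t)-F^n(t')\to\infty\quad\text{and}\quad F^n(t)/F^n(t')\to\infty,
\end{equation}
because $F'\ge e^{t'}>1$ on $[t',\infty)$ and $F(u)/F(v)\ge e^{u-v}$ for $u\ge v>0$. In particular the potential is unique.

\begin{lemma}\label{potential}
A parameter has a potential if and only if it is escaping and $|a_n|\le C\re a_n$ for all large $n$. The map $\lambda\mapsto t(\lambda)$ is a bijection from $(1/e,\infty)$ onto $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $b_n=\re a_n$, so that $|a_{n+1}|=|\lambda|e^{b_n}$. If $b_n-F^n(t)$ is bounded, then $|a_{n+1}|\asymp F^{n+1}(t)\asymp b_{n+1}$ for large $n$.

Conversely, the sector condition gives $C$ and $n_0$ such that $|F^{-1}(b_{n+1})-b_n|\le C$ and $b_n\ge 2C+1$ for $n\ge n_0$. Since $(F^{-1})'\le1/2$ on $[1,\infty)$, induction on $i$ shows that
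\[
|F^{-(i+1)}(b_{n+i+1})-F^{-i}(b_{n+i})|\le 2^{-i}C\qquad(n\ge n_0,\ i\ge0).
\]
Hence $t=\lim_n F^{-n}(b_n)$ exists, is positive, and satisfies $|F^n(t)-b_n|\le 2C$ for $n\ge n_0$.

For $\lambda>1/e$ the sequence $a_n$ is real and increases to $\infty$. Here $C$ and $n_0$ can be chosen locally uniformly, so $t(\lambda)$ is continuous. It is strictly increasing, since for $\mu>\lambda$ we have $g^{n+1}(0)-a_{n+1}\ge(\mu-\lambda)e^{a_n}\to\infty$. If $\lambda\ge1$, then $f\ge F$ on $[0,\infty)$, and so $F(t(\lambda))\ge a_1=\lambda$. Finally, given $N$, we have $a_N\le2$ for $\lambda$ close to $1/e$. As $f\le F$ on $[2,\infty)$ when $\lambda\le1/2$, it follows that $t(\lambda)\le F^{-N}(2)$. Thus $t(\lambda)\to0$ as $\lambda\to1/e$.
\end{proof}

For the rest of this subsection, $\lambda$ has potential $t$. Put
\[
T_n=F^n(t),\qquad S_n=\log(T_1\cdots T_n),\qquad c_n=(f^n)'(0)=a_1\cdots a_n,
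\]
with $S_0=0$ and $c_0=1$. We have $|\re a_n-T_n|\le C$, and $|a_n|\asymp T_n$ for $n\ge1$. Consequently
\begin{equation}\label{basic}
\big|\log|c_n|-S_n\big|\le Cn,\qquad \sum_{j\le n}|c_j|\le C|c_n|,\qquad \frac{S_n}{\log T_n}\to1,\qquad \frac{n}{\sqrt{S_{n-1}}}\to0 .
\end{equation}
The points $a_j$ are distinct modulo $2\pi i$, and $\re a_{j+1}-\re a_j\to\infty$. So we can fix $\delta\in(0,1)$ such that the disks $D(a_j,\delta)$ have disjoint projections to $\cyl$.

The \emph{type} of a number $x>0$ is $0$. The type of $x<0$ is the integer $n\ge1$ with $S_{n-1}<|x|\le S_n$. The type $n(z)$ of a point $z$ is that of $\re z$. By \eqref{basic},
\begin{equation}\label{smalltype}
n(z)=o\big(\sqrt{|\re z|}\big)\quad\text{as } |\re z|\to\infty .
\end{equation}

Let $K$ be a large number. The constants $C$ never depend on $K$, and all statements below are meant for $K$ sufficiently large. For $0<s\le1/2$, let $A_s$ be the set of real $x$ with $|x|\ge sK$ such that, for all $j\ge0$,
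\[
|x-T_j|\ge sK\quad\text{if }x>0,\qquad\qquad |x+S_j|\ge s\sqrt{|x|}\quad\text{if }x<0 .
\]
Note that the types and the sets $A_s$ depend on $\lambda$ only through $t$. We call $z$ \emph{admissible} if $\re z\in A_{1/8}$. For admissible $z$ of type $n$ we define
\[
G(z)=f^{n+1}(z),\qquad R(z)=|G(z)-a_n| .
\]

\begin{lemma}\label{induced}
Let $z$ be admissible of type $n$, and let $x=\re z$.
\begin{itemize}
\item[$(a)$] We have $G(z)=a_n+\exp(z+S_n+\beta_n(z))$. Here $\beta_n$ is holomorphic and $2\pi i$-periodic near the admissible points of type $n$, and at these points $|\beta_n-\gamma_n|\le1/100$ and $|\beta_n'|\le1/100$, for a constant $\gamma_n$ with $|\gamma_n|\le C(n+1)$.
\item[$(b)$] $R(z)\ge\exp(\sqrt{|x|}/10)$ and $R(z)/2\le|G'(z)|\le2R(z)$.
\item[$(c)$] If $n\ge1$, then $f^j(z)\in D(a_{j-1},\delta)$ for $1\le j\le n$. Moreover $R(z)\le T_n/4$ and
\[
e^{|x|/2}\le T_n/2\le\re G(z)\le2T_n .
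\]
\item[$(d)$] If $z'$ is admissible and $f^j(z)=f^j(z')$ for some $1\le j\le\min\{n,n(z')\}+1$, then $z-z'\in2\pi i\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n=0$ take $\beta_0=\gamma_0=\Log\lambda$. Now let $n\ge1$, so that $n$ is large when $K$ is large. Consider the half-plane
\[
\re z<-S_{n-1}-\tfrac18\sqrt{S_{n-1}}+1,
\]
which contains the unit disk around each admissible point of type $n$. On it, $\zeta=\lambda e^z$ satisfies
\[
|c_{n-1}\zeta|\le\varepsilon_n:=C\exp\big(Cn-\tfrac18\sqrt{S_{n-1}}\big),
\]
and $\varepsilon_n\to0$. Put $\zeta_j=f^j(\zeta)-a_j$. Then $\zeta_{j+1}=a_{j+1}(e^{\zeta_j}-1)$, and $|\Log((e^u-1)/u)|\le|u|$ for $|u|\le1$. By induction and \eqref{basic},
\[
\zeta_j=c_j\zeta e^{\eta_j},\qquad|\eta_j|\le2\sum_{i<j}|c_i\zeta|\le C\varepsilon_n\qquad(0\le j\le n),
\]
where $\eta_j$ is holomorphic in $\zeta$. This gives $(a)$ with $\gamma_n=\Log(\lambda c_n)-S_n$ and $\beta_n=\gamma_n+\eta_n$; the bound on $\beta_n'$ is Cauchy's estimate. It also gives $|\zeta_j|\le C\varepsilon_n$ for $j<n$ and $R(z)=|\zeta_n|\le C\varepsilon_nT_n$. Since $|x|\le S_n\le2\log(T_n/2)$, we obtain $(c)$.

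For every type we have $x+S_n\ge\sqrt{|x|}/8$ and $G'=(G-a_n)(1+\beta_n')$. So $(b)$ follows from $(a)$ and \eqref{smalltype}. In $(d)$, the points $f^{j-1}(z)$ and $f^{j-1}(z')$ agree modulo $2\pi i$. If $j\ge2$, both lie in $D(a_{j-2},\delta)$, so they are equal and we can repeat the argument.
\end{proof}

\begin{definition}
For $s\in\{1/4,1/2\}$, let $Y_s$ be the set of points $z$ for which all $z_k=G^k(z)$ are defined and the numbers $x_k=\re z_k$ satisfy
\[
x_k\in A_s\quad\text{and}\quad\log|x_{k+1}|\ge s|x_k|\qquad\text{for all }k\ge0 .
\]
Put $Y=Y_{1/4}$ and
\[
X=\{f^j(z):z\in Y,\ 0\le j\le n(z)\}\subset\cyl .
\]
\end{definition}

The sets $Y_s$ are $2\pi i$-periodic Borel sets, and we regard them as subsets of $\C$ or of $\cyl$ as convenient. Clearly $Y_{1/2}\subset Y$, $G(Y_s)\subset Y_s$ and $f(X)\subset X$.

\begin{lemma}\label{tower}
The following statements hold on the cylinder.
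\begin{itemize}
\item[$(a)$] Each point of $X$ is of the form $f^j(z)$, with $z\in Y$ and $0\le j\le n(z)$, in exactly one way. In particular, each point of $X\setminus Y$ has exactly one preimage in $X$.
\item[$(b)$] For $w\in Y$, at most $|\re w|^5$ points $z\in Y$ satisfy $G^k(z)=w$ for some $k\ge0$.
\end{itemize}
Hence every point has only finitely many preimages in $X$.
\end{lemma}

\begin{proof}
For $j\ge1$, the point $f^j(z)$ lies in $D(a_{j-1},\delta)$. Its real part is within $C$ of $T_{j-1}$, so it is not in $Y$. By the choice of $\delta$ the point determines $j$, and by Lemma \ref{induced}$(d)$ it determines $z$. This proves $(a)$.

Let $z\in Y$ with $G(z)\in w+2\pi i\Z$, and put $u=|\re w|$. Then $|\re z|\le4\log u\le u/2$. If $n(z)=0$, then $|G(z)|\le|\lambda|u^4$. If $n=n(z)\ge1$, then $T_n/2\le u\le2T_n$, which determines $n$, and $|G(z)-a_n|\le u$. The type and the point $G(z)\in\C$ determine $z\in\cyl$. So $w$ has at most $Cu^4$ preimages under $G$ in $Y$. Since $1+Cu^4(4\log u)^5\le u^5$, part $(b)$ follows by induction on $\lfloor\log_2u\rfloor$.
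\end{proof}

The next lemma is a version, adapted to our sets, of the description of typical orbits in \cite{Lyu,Rees,UZ,Hem}.

\begin{lemma}\label{absorb}
The map $f$ is not recurrent, and almost every point has an iterate in $Y_{1/2}$. For almost every $z\in Y$, we have $n(z_k)\ge1$ for infinitely many $k$.
\end{lemma}

\begin{proof}
For $\ell\in\Z$ put $Q_\ell=\{z\in\cyl:\re z\in[\ell,\ell+1)\cap A_{1/2}\}$. Suppose that $Q_\ell$ is not empty. All its points have the same type $n$, and $R(z)\asymp R$ on $Q_\ell$, where $R$ is the value at one of them. The map $G:Q_\ell\to\C$ is injective, satisfies $|G'|\asymp R$, and takes values in $D(a_n,CR)$. A point of $\cyl$ has at most $CR$ lifts in this disk. Hence, for Borel sets $E\subset\cyl$,
\begin{equation}\label{pullback}
m\big(Q_\ell\cap G^{-1}(E)\big)\le\frac CR\;m\big(\{w\in E:|\re w-\re a_n|\le CR\}\big).
\end{equation}

Say that $z\in Q_\ell$ \emph{fails} if $x'=\re G(z)$ is not in $A_{1/2}$, or if $\log|x'|<|\re z|/2$. Note that $K\le2(|\ell|+1)\le C\log^2R$. If $n=0$, then the values of $x'$ at failing points lie in at most $C\log R$ intervals of length $C\sqrt R$, centered at $0$ and at the points $T_j$ and $-S_j$ of modulus at most $CR$. If $n\ge1$, then by Lemma \ref{induced}$(c)$ they lie in one interval of length $K$ centered at $T_n$. In both cases the total length is at most $R^{2/3}$. By \eqref{pullback}, the failing points of $Q_\ell$ have measure at most $CR^{-1/3}$.

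Let $\omega_k(\ell)$ be the measure of the set of $z\in Q_\ell$ for which one of $z_0,\dots,z_{k-1}$ fails. We claim that $\omega_k(\ell)\le1/|\ell|$ for all $k$ and $\ell$. This is clear for $k=0$; assume it for $k$. A point of $Q_\ell$ that does not fail is mapped into some $Q_{\ell'}$ with $|\ell'|\ge e^{|\ell|/2}/4$, and at most $CR$ values of $\ell'$ occur. By \eqref{pullback} and Lemma \ref{induced}$(b)$,
\[
\omega_{k+1}(\ell)\le CR^{-1/3}+Ce^{-|\ell|/2}\le1/|\ell| ,
\]
since $|\ell|\ge K/2-1$. This proves the claim, and so $m(Q_\ell\setminus Y_{1/2})\le1/|\ell|$. As $[-L,L]\setminus A_{1/2}$ has length $o(L)$, we conclude that in the plane
\begin{equation}\label{dense}
\frac{m(D(w,L)\setminus Y_{1/2})}{m(D(w,L))}\to0\quad\text{as }L\to\infty,\ \text{uniformly for }|\re w|\le4L .
\end{equation}

Thus $Y$ has positive measure. The orbits of its points avoid the strip $-K/8<\re z<-K/16$, so $f$ is not recurrent.

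Suppose that the set $B\subset\C$ of points with no iterate in $Y_{1/2}$ has positive measure. By Lemma \ref{known}, $B$ has a density point $z\ne0$ whose orbit has finite accumulation points, all of which lie in $\p$. Let $a_j$ be the one with smallest index. Choose $w_i=f^{k_i}(z)$ with $k_i\to\infty$ and $f(w_i)\to a_j$.
\begin{itemize}
\item If $j=0$, then $\re w_i\to-\infty$. Put $L_i=|\re w_i|/4$.
\item If $j\ge1$, then $\re w_i$ is bounded. Also $w_i\to\infty$, because a finite accumulation point of $(w_i)$ would have to be $a_{j-1}$. Put $L_i=\dist(w_i,\p)/2$.
\end{itemize}
In both cases $L_i\to\infty$, and for large $i$ we have $|\re w_i|\le4L_i$ and $D(w_i,2L_i)\cap\p=\emptyset$. Let $\varphi_i$ be the branch of $f^{-k_i}$ on $D(w_i,2L_i)$ with $\varphi_i(w_i)=z$, and put $r_i=L_i|\varphi_i'(w_i)|/4$. By Koebe's theorems and \eqref{dense}, the density of $B$ in $D(z,r_i)\subset\varphi_i(D(w_i,L_i))$ tends to $0$. Moreover $r_i\le|z|$, since $\varphi_i$ omits $0$. This is impossible at a density point of $B$.

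Finally, a point $z\in Y$ with $n(z_k)=0$ for all large $k$ tends to $\infty$ under $f$. Such points form a null set.
\end{proof}

\subsection{The construction of the conjugacy}

Suppose that $t(\lambda)=t(\mu)$. We use the same $K$ for both maps, so they have the same types and the same admissible points. Superscripts $\lambda$ and $\mu$ indicate which map an object belongs to.

Let $\alpha_{n,0}$ and $\alpha_{n,1}$ be the translates of $f^n(0)$ and $g^n(0)$ by elements of $2\pi i\Z$ whose imaginary parts lie in $[-\pi,\pi)$. Since the potentials agree, $|\alpha_{n,0}-\alpha_{n,1}|\le C$. For $\tau\in D(0,2)$ put
\[
\alpha_{n,\tau}=(1-\tau)\alpha_{n,0}+\tau\alpha_{n,1},\qquad\beta_{n,\tau}=(1-\tau)\beta_n^\lambda+\tau\beta_n^\mu .
\]
For admissible $z\in\C$ of type $n$ define
\[
G_\tau(z)=\alpha_{n,\tau}+\exp\big(z+S_n+\beta_{n,\tau}(z)\big).
\]
Modulo $2\pi i$ we have $G_0=G^\lambda$ and $G_1=G^\mu$. There is $C_0\ge1$, independent of $K$, such that
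\[
|\alpha_{n,\tau}-\alpha_{n,0}|\le C_0,\qquad|\beta_{n,\tau}|\le C_0(n+1),\qquad|\beta_{n,\tau}'|\le1/20 .
\]
Put $e(n)=3C_0(n+1)$. By \eqref{smalltype}, for $s\in\{1/4,1/2\}$,
\begin{equation}\label{slack}
\re z\in A_s,\ |v|\le e(n(z))\quad\Longrightarrow\quad\re(z+v)\in A_{s/2},\ \ n(z+v)=n(z).
\end{equation}

\begin{lemma}\label{motion}
There is a Borel bijection $h:Y_*^\lambda\to Y_*^\mu$ between $2\pi i$-periodic Borel sets, with $Y_{1/2}^\lambda\subset Y_*^\lambda\subset Y^\lambda$ and $Y_{1/2}^\mu\subset Y_*^\mu\subset Y^\mu$, that has the following properties. The two sets are forward invariant under $G_0$ and $G_1$, respectively. The map $h$ preserves types, commutes with $z\mapsto z+2\pi i$, satisfies $h\circ G_0=G_1\circ h$, and extends to a quasiconformal homeomorphism of $\C$.
\end{lemma}

\begin{proof}
Let $z\in Y^\lambda\subset\C$. In this proof we write $z_k=G_0^k(z)$, $n_k=n(z_k)$, $e_k=e(n_k)$ and $Z_k=z_{k+1}-\alpha_{n_k,0}$. Then $|Z_k|=R(z_k)$ is large, and
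\[
|Z_k|\ge100\,e_{k+1}.
\]
Indeed, if $n_k\ge1$ then $n_{k+1}=0$, and if $n_k=0$ then $|\re z_{k+1}|\le|Z_k|$ and \eqref{smalltype} applies.

For $\tau\in D(0,2)$ consider the system of equations
\begin{equation}\label{fixed}
v_k=\beta_{n_k,0}(z_k)-\beta_{n_k,\tau}(z_k+v_k)+\Log\Big(1+\frac{v_{k+1}+\alpha_{n_k,0}-\alpha_{n_k,\tau}}{Z_k}\Big),\qquad k\ge0 .
\end{equation}
We solve it in the space of sequences with $|v_k|\le e_k$ for all $k$, with the complete metric $\sup_k|v_k-v_k'|/e_k$. The right-hand side is defined by \eqref{slack}. The fraction in it has modulus at most $1/50$, so the logarithm has modulus at most $1/40$, and the right-hand side has modulus at most $e_k$. If $v$ is replaced by $v'$, the right-hand side changes by at most
\[
\frac{|v_k-v_k'|}{20}+\frac{2|v_{k+1}-v_{k+1}'|}{|Z_k|}\le\frac{e_k}2\,\sup_j\frac{|v_j-v_j'|}{e_j}.
\]
So \eqref{fixed} has a unique solution. It is obtained by iteration from the zero sequence, so each $v_k$ is holomorphic in $\tau$ and Borel in $z$. It vanishes for $\tau=0$. Exponentiating \eqref{fixed} gives
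\[
G_\tau(z_k+v_k)=z_{k+1}+v_{k+1}.
\]
Put $h_\tau(z)=z+v_0$. This map preserves types. By uniqueness it commutes with $z\mapsto z+2\pi i$, and $h_\tau\circ G_0=G_\tau\circ h_\tau$.

We check that $h_\tau$ is injective. If $h_\tau(z)=h_\tau(z')$, then $z_k+v_k=z_k'+v_k'$ for all $k$, and $z_k,z_k'$ have the same type. Put $d_k=z_k'-z_k=v_k-v_k'$. When the two equations \eqref{fixed} are subtracted, the terms with $\beta_{n_k,\tau}$ cancel. With Lemma \ref{induced}$(a)$ we obtain $|d_k|\le1/10$ for all $k$. On the other hand,
\[
|d_{k+1}|=|Z_k|\,\big|\exp\big(d_k+\beta_{n_k,0}(z_k+d_k)-\beta_{n_k,0}(z_k)\big)-1\big|\ge2|d_k| .
\]
Hence $d_0=0$.

Thus $h_\tau$ is a holomorphic motion of $Y^\lambda$ over $D(0,2)$. By S{\l}odkowski's extension theorem \cite{Slo}, each map of such a motion is the restriction of a quasiconformal homeomorphism of $\C$. This applies in particular to $h:=h_1$.

If $z\in Y_{1/2}^\lambda$, then $\re(z_k+v_k)\in A_{1/4}$ by \eqref{slack}. Since $e_k\le|\re z_k|/10$, we also have
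\[
\log|\re(z_{k+1}+v_{k+1})|\ge\tfrac12|\re z_k|-1\ge\tfrac14|\re(z_k+v_k)| .
\]
So $h(Y_{1/2}^\lambda)\subset Y^\mu$. Exchanging $\lambda$ and $\mu$, we get a map $\tilde h:Y^\mu\to\C$ with $\tilde h(Y_{1/2}^\mu)\subset Y^\lambda$.

Suppose that $z\in Y^\lambda$ and $w=h(z)\in Y^\mu$. With $w_k=z_k+v_k$ and $W_k=w_{k+1}-\alpha_{n_k,1}$, the system \eqref{fixed} reads
\[
w_k-z_k=\beta_{n_k,0}(z_k)-\beta_{n_k,1}(w_k)+\Log(W_k/Z_k).
\]
This is symmetric in the two maps, so $(-v_k)$ solves the system that defines $\tilde h(w)$. Therefore $\tilde h(h(z))=z$, and the same holds with $h$ and $\tilde h$ exchanged. The sets $Y_*^\lambda=h^{-1}(Y^\mu)$ and $Y_*^\mu=\tilde h^{-1}(Y^\lambda)$ have the required properties.
\end{proof}

We now pass to the cylinder. Let $X_*^\lambda\subset X^\lambda$ consist of the points $f^j(z)$ with $z\in Y_*^\lambda$ and $0\le j\le n(z)$, and define $X_*^\mu$ in the same way. By Lemma \ref{tower}$(a)$, the formula
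\[
h(f^j(z))=g^j(h(z))
\]
defines a Borel bijection $X_*^\lambda\to X_*^\mu$ between forward invariant sets, and $h\circ f=g\circ h$. Quasiconformal maps and locally conformal maps preserve null sets in both directions, so the same is true of $h$.

It remains to extend $h$ to the points that have not yet entered $X_*^\lambda$. The preimages of $w\in\cyl$ are the points $\Log((\tilde w+2\pi ij)/\lambda)$, where $\tilde w$ is the lift of $w$ with imaginary part in $[-\pi,\pi)$ and $j$ runs through the integers with $\tilde w+2\pi ij\neq0$. By Lemma \ref{tower}, only finitely many of them lie in $X_*^\lambda$. List the others, in the order $j=0,1,-1,2,-2,\dots$, as
\[
\varphi_1(w),\ \varphi_2(w),\ \varphi_3(w),\dots
\]
Each $\varphi_i$ is an injective Borel map that agrees with a conformal branch of $f^{-1}$ on each piece of a countable Borel partition. Define $\psi_1,\psi_2,\dots$ similarly for $g$ and $X_*^\mu$.

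A point whose orbit enters $X_*^\lambda$ can be written in exactly one way as $\varphi_{i_1}\circ\dots\circ\varphi_{i_k}(w)$, with $k\ge0$ and $w\in X_*^\lambda$. We put
\[
h\big(\varphi_{i_1}\circ\dots\circ\varphi_{i_k}(w)\big)=\psi_{i_1}\circ\dots\circ\psi_{i_k}(h(w)).
\]
This is a Borel bijection onto the set of points whose $g$-orbits enter $X_*^\mu$. Both sets have full measure by Lemma \ref{absorb}. The extended map preserves null sets in both directions and satisfies $h\circ f=g\circ h$. Hence $f$ and $g$ are measurably conjugate.

\subsection{Proof that the potential is invariant}

We continue to work on the cylinder. Let $\lambda$ be sectorial and let $E\subset Y$ be a Borel set. For $z\in E$ put
\[
M_N(z)=\#\{z'\in E:f^N(z')=f^N(z)\}.
\]
Write $n_k=n(z_k)$, and define $N_0=0$ and $N_{k+1}=N_k+n_k+1$, so that $z_k=f^{N_k}(z)$. By Lemma \ref{tower}$(a)$, the $N_k$ are exactly the times at which the orbit of $z$ lies in $Y$.

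\begin{lemma}\label{count}
For almost every $z\in E$ the following statements hold.
\begin{itemize}
\item[$(a)$] For all large $N$, we have $M_N(z)>M_{N-1}(z)$ if and only if $N$ is one of the $N_k$.
\item[$(b)$] For all large $k$ with $n_k\ge1$, we have $T_{n_k}/5\le\log M_{N_{k+2}}(z)\le11\,T_{n_k}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $N$ is not one of the $N_k$, then $f^N(z)$ has a single preimage in $X$, and so $M_N(z)=M_{N-1}(z)$. Lemma \ref{tower}$(b)$ gives
\begin{equation}\label{upper}
M_{N_k}(z)\le|x_k|^5 .
\end{equation}
We claim that for almost every $z\in E$ and all large $k$,
\begin{equation}\label{lower}
M_{N_{k+1}}(z)\ge R(z_k)^{1/2}.
\end{equation}

For positive integers $N,\ell$ and for $n\ge0$, let $B(N,n,\ell)$ be the set of $z\in E$ for which \eqref{lower} fails at an index $k$ with
\[
N_{k+1}=N,\qquad n_k=n,\qquad e^\ell\le R(z_k)<e^{\ell+1}.
\]
On this set $f^N$ is at most $e^{(\ell+1)/2}$-to-one, and $|(f^N)'|\ge e^\ell/2$ by Lemma \ref{induced}$(b)$. The image lies in the part $|\re w-\re a_n|\le e^{\ell+1}$ of the cylinder, which has area at most $Ce^\ell$. Changing variables, we find
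\[
m(B(N,n,\ell))\le Ce^{\ell/2}\cdot e^{\ell}\cdot e^{-2\ell}=Ce^{-\ell/2}.
\]
For $z\in B(N,n,\ell)$ we have $|x_k|\le100(\ell+1)^2$ and $n<N\le\sum_{i\le k}|x_i|\le2|x_k|$. So for each $\ell$, only $O(\ell^4)$ of these sets are non-empty. The claim follows from the Borel--Cantelli lemma.

By \eqref{upper} and \eqref{lower}, for large $k$,
\[
M_{N_{k+1}}(z)\ge\exp\big(\sqrt{|x_k|}/20\big)>|x_k|^5\ge M_{N_k}(z).
\]
This proves $(a)$. If $n_k=n\ge1$, then $T_n/2\le x_{k+1}\le2T_n$. Thus $z_{k+1}$ has type $0$, and $|x_{k+2}|\le R(z_{k+1})=|\lambda|e^{x_{k+1}}$. Therefore
\[
\big(|\lambda|e^{T_n/2}\big)^{1/2}\le M_{N_{k+2}}(z)\le\big(|\lambda|e^{2T_n}\big)^5,
\]
which gives $(b)$.
\end{proof}

Now let $\lambda$ and $\mu$ have potentials $t$ and $t'$, and let $h$ be a measurable conjugacy from $f$ to $g$. By Lemma \ref{absorb}, almost every orbit enters $X^\lambda\cap h^{-1}(X^\mu)$, so this set has positive measure. By Lemma \ref{tower}$(a)$, there are integers $j,\tilde j\ge0$ and sets $E\subset Y^\lambda$ and $\tilde E\subset Y^\mu$ of positive measure such that $f^j$ is injective on $E$, $g^{\tilde j}$ is injective on $\tilde E$, and
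\[
h(f^j(E))=g^{\tilde j}(\tilde E).
\]
This gives a bijection $z\mapsto\tilde z$ from $E$ to $\tilde E$ that preserves null sets in both directions. We mark with a tilde the quantities that belong to $g$, $\tilde E$ and $\tilde z$. Since $h$ is an injective conjugacy,
\[
M_{N+j}(z)=\tilde M_{N+\tilde j}(\tilde z)\qquad\text{for all }N\ge0 .
\]

Choose $z$ so that Lemma \ref{count} applies to both $z$ and $\tilde z$, and so that $n_k\ge1$ infinitely often. By part $(a)$ of that lemma, there is $q\in\Z$ with $N_k-j=\tilde N_{k+q}-\tilde j$ for all large $k$. Hence $n_k=\tilde n_{k+q}$ and $M_{N_{k+2}}(z)=\tilde M_{\tilde N_{k+q+2}}(\tilde z)$. By part $(b)$,
\[
\frac1{55}\le\frac{F^{n_k}(t)}{F^{n_k}(t')}\le55
\]
for all large $k$ with $n_k\ge1$. Along these indices $n_k\to\infty$, because $|x_k|\to\infty$. So $t=t'$ by \eqref{diverge}. The last statement of Theorem \ref{thm1} now follows from Lemma \ref{potential}, and the theorem is proved.

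\section{Rigidity}

In this section we prove Theorem \ref{thm2}, working in the plane. Part $(i)$ is contained in the following result.

\begin{theorem}\label{thm3}
Suppose that, for each of the maps $f_\lambda$ and $f_\mu$, the singular orbit is bounded or tends to $\infty$. If $f_\lambda$ is recurrent and $h$ is a measurable conjugacy from $f_\lambda$ to $f_\mu$, then either $h(z)=z$ and $\mu=\lambda$, or $h(z)=\bar z$ and $\mu=\bar\lambda$.
\end{theorem}

\subsection{An invariant density}

Invariant measures of the following kind are well known; see \cite{KU03,Dob}. We include a proof because we need the estimate \eqref{harnack} near $\infty$.

\begin{lemma}\label{density}
Let $f$ be a recurrent exponential map with $\p\ne\C$. Then $m(\p)=0$, and there is a continuous function $\rho:\C\setminus\p\to(0,\infty)$ such that the measure $\nu=\rho\,dm$ is invariant and
\begin{equation}\label{harnack}
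|\log\rho(z)-\log\rho(z')|\le\frac{40|z-z'|}{\dist(z,\p)}\qquad\text{whenever }|z-z'|\le\tfrac12\dist(z,\p).
\end{equation}
\end{lemma}

\begin{proof}
Orbits starting in $\p$ never visit the open set $U=\C\setminus\p$, so $m(\p)=0$ by recurrence. For non-negative functions $u$ on $U$ put
\[
\Lop u(w)=\sum_{f(z)=w}\frac{u(z)}{|f'(z)|^2}.
\]
Let $u_0(z)=|z(z-\lambda)|^{-3/2}$, which is integrable, and let $u_n=\Lop^nu_0$.

Fix $w\in U$ and put $d=\dist(w,\p)$. Each branch $\varphi$ of $f^{-n}$ on $D(w,d)$ is univalent and omits $0$ and $\lambda$. By Koebe's theorems, $|\varphi''/\varphi'|$, $|\varphi'/\varphi|$ and $|\varphi'/(\varphi-\lambda)|$ are at most $4/d$ at $w$. So the gradient of $\log(|\varphi'|^2\,u_0\circ\varphi)$ at $w$ has length at most $20/d$. Summing over the branches and using $\int u_n=\int u_0<\infty$, we see that $u_n$ is finite, satisfies \eqref{harnack}, and obeys $u_n(w)\le Cd^{-2}$.

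The sums $s_N=\sum_{n<N}u_n$ also satisfy \eqref{harnack}. For a closed disk $D\subset U$, recurrence gives
\[
\int_Ds_N\,dm=\int u_0\sum_{n<N}\mathbf 1_D\circ f^n\,dm\to\infty .
\]
Hence $s_N(w_0)\to\infty$ for a fixed $w_0\in U$. A subsequence of $s_N/s_N(w_0)$ converges pointwise to a function $\rho$ with $\rho(w_0)=1$. On each component of $U$, this function is identically $0$, or identically $\infty$, or is positive and finite and satisfies \eqref{harnack}.

Since $\Lop s_N\le s_N+u_N$, Fatou's lemma gives $\Lop\rho\le\rho$. In particular $\rho(f^n(z))\ge\rho(z)|(f^n)'(z)|^{-2}$ whenever $f^n(z)\in U$. By recurrence, every component of $U$ contains a point whose orbit meets any other given component. So $\rho$ is positive and finite everywhere.

Finally, $v=\rho-\Lop\rho\ge0$ satisfies $\sum_n\Lop^nv\le\rho$. Therefore
\[
\int v\sum_{n\ge0}\mathbf 1_D\circ f^n\,dm\le\int_D\rho\,dm<\infty .
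\]
The sum on the left is infinite almost everywhere, so $v=0$ almost everywhere. This means that $\nu$ is invariant.
\end{proof}

Put
\[
\sigma(w)=|w|^2\rho(w),\qquad p(z)=\frac{\rho(z)}{\sigma(f(z))}.
\]
Since $f'=f$, we have $\nu(f(A))=\int_Ap^{-1}\,d\nu$ for each Borel set $A$ on which $f$ is injective. The values of $p$ on a fiber $f^{-1}(w)$, $w\notin\p$, are positive and have sum at most $1$. We list them in decreasing order, with multiplicities, as $p_1(w)\ge p_2(w)\ge\cdots$.

\begin{lemma}\label{order}
Suppose in addition that the singular orbit is bounded or tends to $\infty$. Then, for all $w,w'\notin\p$,
\[
\lim_{j\to\infty}\frac{p_j(w)}{p_j(w')}=\frac{\sigma(w')}{\sigma(w)}.
\]
\end{lemma}

\begin{proof}
Write the two fibers as $z_k=z_0+2\pi ik$ and $z_k'=z_0'+2\pi ik$, $k\in\Z$. If the singular orbit tends to $\infty$, then $\re a_n\to+\infty$. So in both cases $\dist(z_k,\p)\to\infty$ as $|k|\to\infty$. By \eqref{harnack}, $\rho(z_k)/\rho(z_k')\to1$, and hence
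\[
p(z_k)/p(z_k')\to c:=\sigma(w')/\sigma(w).
\]
Let $c'>c$. For all sufficiently small $\varepsilon>0$ and all $k$, the inequality $p(z_k)\ge\varepsilon$ implies $p(z_k')\ge\varepsilon/c'$. Taking $\varepsilon=p_j(w)$, we get $p_j(w')\ge p_j(w)/c'$ for large $j$. The opposite estimate follows by exchanging $w$ and $w'$.
\end{proof}

\subsection{Proof of rigidity}

\begin{proof}[Proof of Theorem \ref{thm3}]
Recurrence is preserved by $h$, so Lemmas \ref{density} and \ref{order} apply to both $f$ and $g$. A recurrent map is conservative and ergodic. Such a map has, up to a constant factor, at most one absolutely continuous $\sigma$-finite invariant measure \cite[Theorem 1.5.6]{Aar}. So $h_*\nu^\lambda$ is a multiple of $\nu^\mu$. If $f$ is injective on $A\subset\Omega$, then $g$ is injective on $h(A)$, and $g(h(A))=h(f(A))$. It follows that
\begin{equation}\label{jacobian}
p^\mu\circ h=p^\lambda
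\end{equation}
almost everywhere. We shrink $\Omega$ so that \eqref{jacobian} holds everywhere on it, and so that $\Omega$ and $h(\Omega)$ avoid the respective post-singular sets.

As $h$ maps fibers bijectively onto fibers, $p_j^\mu(h(w))=p_j^\lambda(w)$ for all $j$ and all $w\in\Omega$. By Lemma \ref{order}, there is a constant $c>0$ with $\sigma^\mu\circ h=c\,\sigma^\lambda$ on $\Omega$. Inserting this into \eqref{jacobian} gives $\rho^\mu\circ h=c\,\rho^\lambda$. Dividing the two identities, we obtain
\[
|h(z)|=|z|\qquad(z\in\Omega).
\]
Applied at $f(z)$, this says that $|\mu|e^{\re h(z)}=|\lambda|e^{\re z}$. Thus $\re h(z)=\re z+b$, where $b=\log|\lambda/\mu|$. So $|\re z+b|\le|z|$ on $\Omega$, and by continuity on all of $\C$. Taking $z=b$ shows that $b=0$. Therefore $h(z)\in\{z,\bar z\}$ for every $z\in\Omega$.

Let $A=\{z\in\Omega:h(z)=z\}$. If $m(A)=0$, then $h(z)=\bar z$ almost everywhere, and the conjugacy equation gives $\mu=\bar\lambda$. Suppose that $m(A)>0$. For $z\in A$, the number $\mu e^z=h(\lambda e^z)$ equals $\lambda e^z$ or $\overline{\lambda e^z}$. The second alternative can occur only on countably many horizontal lines, so $\mu=\lambda$. Then $f(A)\subset A$, and by recurrence $A$ has full measure.
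\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part $(i)$ follows from Theorem \ref{thm3}. For $(ii)$, choose a closed disk $D$ of radius less than $1$ such that $V=D\cup(D+2\pi i)$ does not meet $\p$. By Lemma \ref{known}$(a)$, almost every point of $V$ has a last visit to $V$. Since $f(z+2\pi i)=f(z)$, the set
\[
W=\{z\in D:f^n(z)\notin V\text{ for all }n\ge1\}
\]
has positive measure.

Put $L_k(w)=\Log(w/\lambda)+2\pi ik$, and let $W'\subset W$ be a Borel set. Every orbit meets $W'\cup(W'+2\pi i)$ at most once. So we can define an involution by exchanging
\[
L_{k_1}\circ\dots\circ L_{k_j}(z)\qquad\text{and}\qquad L_{k_1}\circ\dots\circ L_{k_j}(z+2\pi i)
\]
for all $z\in W'$, $j\ge0$ and $k_1,\dots,k_j\in\Z$, and fixing all other points. It commutes with $f$. It is conformal on each piece of a countable Borel partition, so it preserves null sets. The points of $W$ that it moves are exactly those of $W'$. Varying $W'$, we obtain uncountably many different self-conjugacies.

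For the last statement, note that $z\mapsto\bar z$ commutes with $f_\lambda$ only for real $\lambda$. The real escaping parameters are those with $\lambda>1/e$, and these are not recurrent by Lemmas \ref{potential} and \ref{absorb}.
\end{proof}

\begin{remark}
Theorems \ref{thm1} and \ref{thm2} solve the measurable conjugacy problem among escaping maps that are sectorial or recurrent. They do not classify the remaining escaping maps, all of which are endpoints of parameter rays. The slowly escaping non-recurrent maps of \cite{CHW} are of this kind. They have many self-conjugacies by Theorem \ref{thm2}, but we do not know whether each of them is measurably conjugate to some $f_\mu$ with $\mu\notin\{\lambda,\bar\lambda\}$.
\end{remark}

\begin{thebibliography}{CHW26}

\bibitem[Aar97]{Aar}
J.~Aaronson, \emph{An introduction to infinite ergodic theory}, Math. Surveys Monogr., vol.~50, Amer. Math. Soc., 1997.

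\bibitem[BR84]{BR}
I.~N. Baker and P.~J. Rippon, \emph{Iteration of exponential functions}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{9} (1984), 49--77.

\bibitem[Boc96]{Bock}
H.~Bock, \emph{On the dynamics of entire functions on the Julia set}, Results Math. \textbf{30} (1996), 16--20.

\bibitem[CHW26]{CHW}
W.~Cui, J.~Huang and J.~Wang, \emph{Dynamical (non-)recurrence of escaping exponential maps}, arXiv:2609.03610.

\bibitem[CW23]{CW}
W.~Cui and J.~Wang, \emph{Ergodic exponential maps with escaping singular behaviours}, arXiv:2308.10565.

\bibitem[Dob11]{Dob}
N.~Dobbs, \emph{Nice sets and invariant densities in complex dynamics}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 157--165.

\bibitem[DG88]{DG}
A.~Douady and L.~R. Goldberg, \emph{The nonconjugacy of certain exponential functions}, Holomorphic functions and moduli, Vol.~I, Springer, 1988, pp.~1--7.

\bibitem[EL92]{EL}
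A.~Eremenko and M.~Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier (Grenoble) \textbf{42} (1992), 989--1020.

\bibitem[FRS08]{FRS}
M.~F\"orster, L.~Rempe and D.~Schleicher, \emph{Classification of escaping exponential maps}, Proc. Amer. Math. Soc. \textbf{136} (2008), 651--663.

\bibitem[GGS85]{GGS}
\'E.~Ghys, L.~R. Goldberg and D.~Sullivan, \emph{On the measurable dynamics of $z\mapsto e^z$}, Ergodic Theory Dynam. Systems \textbf{5} (1985), 329--335.

\bibitem[Hem05]{Hem}
J.-M. Hemke, \emph{Recurrence of entire transcendental functions with simple post-singular sets}, Fund. Math. \textbf{187} (2005), 255--289.

\bibitem[KU03]{KU03}
J.~Kotus and M.~Urba\'nski, \emph{Existence of invariant measures for transcendental subexpanding functions}, Math. Z. \textbf{243} (2003), 25--36.

\bibitem[KU20]{KU20}
J.~Kotus and M.~Urba\'nski, \emph{Ergodic theory, geometric measure theory, conformal measures and the dynamics of elliptic functions}, arXiv:2007.13235.

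\bibitem[Lyu87]{Lyu}
M.~Lyubich, \emph{The measurable dynamics of the exponential}, Sibirsk. Mat. Zh. \textbf{28} (1987), no.~5, 111--127.

\bibitem[PU99]{PU}
F.~Przytycki and M.~Urba\'nski, \emph{Rigidity of tame rational functions}, Bull. Polish Acad. Sci. Math. \textbf{47} (1999), 163--182.

\bibitem[Ree86]{Rees}
M.~Rees, \emph{The exponential map is not recurrent}, Math. Z. \textbf{191} (1986), 593--598.

\bibitem[Rem09]{Rem}
L.~Rempe, \emph{Rigidity of escaping dynamics for transcendental entire functions}, Acta Math. \textbf{203} (2009), 235--267.

\bibitem[SS85]{SS}
M.~Shub and D.~Sullivan, \emph{Expanding endomorphisms of the circle revisited}, Ergodic Theory Dynam. Systems \textbf{5} (1985), 285--289.

\bibitem[SU12]{SU}
B.~Skorulski and M.~Urba\'nski, \emph{Dynamical rigidity of transcendental meromorphic functions}, Nonlinearity \textbf{25} (2012), 2337--2348.

\bibitem[Slo91]{Slo}
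Z.~S{\l}odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. \textbf{111} (1991), 347--355.

\bibitem[Sul87]{Sul}
D.~Sullivan, \emph{Quasiconformal homeomorphisms in dynamics, topology, and geometry}, Proc. Internat. Congr. Math. (Berkeley, 1986), Amer. Math. Soc., 1987, pp.~1216--1228.

\bibitem[UZ07]{UZ}
M.~Urba\'nski and A.~Zdunik, \emph{Geometry and ergodic theory of non-hyperbolic exponential maps}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3973--3997.

\end{thebibliography}

\end{document}
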